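\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}
\title{On the Northcott property for radical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a group of radicals of rational numbers. Admit the primes in increasing order, and let $e_p$ be the index by which $\Gamma$ grows when fractional powers of $p$ are allowed. We prove that if $e_p\leq p^{1-\varepsilon}$ for all large $p$, then the field $\Q(\Gamma)$ has the Northcott property if and only if the group $\Gamma$ has it. No independence of the radicals is assumed. The version over number fields contains the theorem of Bombieri and Zannier on abelian extensions of finite exponent.

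We also show that the exponent $1$ is the natural limit: radical extensions with the Northcott property and $e_p=\lfloor p^\theta\rfloor$ exist precisely when $\theta<1$. For tame radical extensions of global function fields we prove the criterion without any growth condition.
\end{abstract}

\section{Introduction}
Let $h$ be the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, we say that a set $A\subseteq\Qbar$ has the \emph{Northcott property}, or \emph{property (N)}, if each of its subsets of bounded height is finite. Sets of bounded degree have this property by Northcott's theorem \cite{No}. For fields of infinite degree it is usually hard to decide, and Bombieri has asked for workable conditions under which it holds (see \cite{W2}).

Throughout, $K$ is a number field. The first examples of infinite degree came from the following result (Theorem 1 in \cite{BZ}).

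\begin{thm}[Bombieri-Zannier, 2001]\label{BZ}
Every abelian extension of $K$ of finite exponent has property (N).
\end{thm}

A second family, in which the exponent may be infinite, was found by Widmer (Corollary 2 in \cite{W1}).

\begin{thm}[Widmer, 2011]\label{Wi}
Let $q_1,q_2,\ldots$ be distinct primes and $m_1,m_2,\ldots$ positive integers. The field $\Q(q_1^{1/m_1},q_2^{1/m_2},\ldots)$ has property (N) exactly when $(\log q_i)/m_i\to\infty$.
\end{thm}

Both theorems concern radicals. By a \emph{group of radicals over $K$} we mean a group $K^*\subseteq\Gamma\subseteq\Qbar^*$ such that $\Gamma/K^*$ is torsion. By Kummer theory, Theorem \ref{BZ} amounts to property (N) for the fields $K(\Gamma)$ with $\Gamma/K^*$ of finite exponent, and then $\Gamma$ itself has property (N) by Northcott's theorem. In Theorem \ref{Wi} the only obstruction is again a sequence of radicals of bounded height. This suggests the following question.

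\begin{enumerate}[]
\item \textbf{Question 1}: If a group of radicals $\Gamma$ over $K$ has property (N), must the field $K(\Gamma)$ have property (N)?
\end{enumerate}

To state our answer we need some notation. For a prime ideal $\p$ of $K$ put $\lambda_\p=(\log N\p)/[K:\Q]$, so that $\lambda_p=\log p$ when $K=\Q$. If $\gamma^m=a\in K^*$ we set $\ord_\p\gamma=(\ord_\p a)/m$. We say that $\p$ \emph{occurs} in $\gamma$ if this number is not an integer, and that $\p$ occurs in $\Gamma$ if it occurs in some element of $\Gamma$. The quantity
$$\omega(\gamma)=\sum_\p\lambda_\p\,\mathrm{dist}(\ord_\p\gamma,\Z)$$
depends only on the class of $\gamma$ modulo $K^*$. List the primes $\p_1,\p_2,\ldots$ of $K$ by non-decreasing norm, and let $\Gamma_n$ be the group of those $\gamma\in\Gamma$ in which no prime other than $\p_1,\ldots,\p_n$ occurs. We call the numbers
$$e_n=[\Gamma_n:\Gamma_{n-1}]\qquad(n\geq1)$$
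the \emph{indices} of $\Gamma$. The index $e_n$ can be much smaller than the ramification index of $\p_n$ in $K(\Gamma)$, since it ignores the denominators with which $\p_n$ occurs in the company of later primes. Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a group of radicals over $K$ whose indices satisfy
\begin{equation}\label{H}
\limsup_{n\to\infty}\frac{\log e_n}{\lambda_{\p_n}}<1.
\end{equation}
Then the following are equivalent:
\begin{enumerate}[(i)]
\item the field $K(\Gamma)$ has property (N);
\item the group $\Gamma$ has property (N);
\item for every $T$, only finitely many classes in $\Gamma/K^*$ satisfy $\omega\leq T$.
\end{enumerate}
If they hold, then $F(\Gamma)$ has property (N) for every field $K\subseteq F\subseteq\Qbar$ with property (N) in which all but finitely many of the primes occurring in $\Gamma$ are unramified.
\end{thm}

Theorem \ref{main} contains Theorems \ref{BZ} and \ref{Wi}. Its last statement needs some hypothesis on $F$, because property (N) does not pass to composita (see \cite{W1} and Section 6 of \cite{CW}). The case of that statement where $K=\Q$, $F/\Q$ is Galois and $\Gamma/\Q^*$ has finite exponent is essentially Proposition 1.1 of Kala \cite{Ka}.

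Let us compare (\ref{H}) with the range of the existing method, taking $K=\Q$ and writing $p_n$ for the $n$-th prime. Widmer's criteria \cite{W1,W2} rest on Silverman's bound \cite{Si} for the height of a generator in terms of a relative discriminant. So do the constructions of Checcoli and Widmer \cite{CW} and the Weil height bounds in radical towers of Pazuki, Technau and Widmer \cite{PTW}. In the step $\Q(\Gamma_n)/\Q(\Gamma_{n-1})$ the prime $p_n$ contributes about $(\log p_n)/(2e_n)$ to this bound, which tends to infinity only if $e_n=o(\log p_n)$. Condition (\ref{H}) allows $e_n\leq p_n^{1-\varepsilon}$. In this larger range the answer depends on how the primes are combined inside the radicals. Here is an explicit example, built from Reed-Solomon codes.

\begin{cor}\label{RS}
For every prime $\ell$ choose primes $q_{\ell,1},\ldots,q_{\ell,\ell}>\ell^2$, no prime being chosen twice. Then the field generated over $\Q$ by the positive real numbers
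$$\Big(\prod_{i=1}^{\ell}q_{\ell,i}^{\,i^k}\Big)^{1/\ell}\qquad(\ell\text{ prime},\ 0\leq k\leq\ell/2)$$
has property (N).
\end{cor}

One would like to know how much is left out by (\ref{H}).

\begin{enumerate}[]
\item \textbf{Question 2}: How fast can the indices of $\Gamma$ grow if $\Q(\Gamma)$ has property (N)?
\end{enumerate}

It turns out that property (N) by itself forces a bound close to (\ref{H}) on average.

\begin{thm}\label{dense}
Let $K=\Q$.
\begin{enumerate}[(a)]
\item If a group of radicals has property (N), then $\big(\prod_{i\leq n}e_i/p_i\big)^{1/n}\to0$.
\item Every sequence of positive integers with $e_n/p_n\to0$ is the sequence of indices of a group of real radicals with property (N).
\end{enumerate}
\end{thm}

\begin{cor}\label{theta}
Let $\theta>0$. There is a group of radicals $\Gamma$ over $\Q$ with indices $\lfloor p_n^\theta\rfloor$ such that $\Q(\Gamma)$ has property (N) if and only if $\theta<1$.
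\end{cor}

By the implications collected in Section 6 of \cite{CW}, all the fields with property (N) obtained here also have the properties (K), (SP), $(\overline{\text{P}})$, (R) and (P) of Narkiewicz and Liardet.

Condition (\ref{H}) is needed only because roots of unity are congruent to each other at the primes dividing their order. In Section \ref{ff} we deduce that for tame radicals over a global function field the answer to Question 1 is yes in all cases.

Over number fields we leave Question 1 open when (\ref{H}) fails, for instance when a few very large indices are separated by many small ones. Nor do we decide the question of Bombieri and Zannier whether the compositum of all extensions of $K$ of degree at most $d$ has property (N) for $d\geq3$. For recent work on it see \cite{Ka,MTWY}.

The proof of Theorem \ref{main} is a descent. We write an element of a pure extension $F(w)$ of degree $e$ as a quotient of two polynomials in $w$ of degree at most $e/2$, and replace it by the quotient of their leading terms. Repeating this turns an element of bounded height into a radical, up to a factor in a fixed field. The number of steps is unbounded, so we cannot afford even a small fixed loss in each. The main point is an inequality for resultants which shows that a suitably twisted height decreases at every step, by an amount that pays for the change of the twist.

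\section{Heights in a pure extension}\label{pure}
For a place $v$ of a number field $k$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$ and put $n_v=[k_v:\Q_v]/[k:\Q]$. For real $s,t\geq0$ let $\|(s,t)\|_v$ be $\sqrt{s^2+t^2}$ if $v$ is archimedean and $\max\{s,t\}$ otherwise.

A \emph{weight} is a real function $c$ with finite support on the places of $K$. We set
$$\deg c=\sum_vn_vc(v),\qquad|c|_1=\sum_vn_v|c(v)|.$$
For a place $v$ of a larger field, $c(v)$ means the value at the place of $K$ below $v$. If $\gamma$ is a radical over $K$, then $|\gamma|_v$ depends only on that place, so $\log|\gamma|$ is a weight of degree zero.

We use twisted heights in the spirit of Roy and Thunder \cite{RT}. For $x\in\Qbar^*$ and a weight $c$ put
$$h(x;c)=\sum_vn_v\log\big\|\big(1,\exp(c(v))|x|_v\big)\big\|_v-\tfrac12\deg c,$$
where $v$ runs over the places of any number field containing $K(x)$. This number is unchanged when $x$ is replaced by a conjugate over $K$, and we have
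\begin{align}
&h(x)\leq h(x;0)\leq h(x)+\tfrac12\log2,\label{h1}\\
&|h(x;c)-h(x;c')|\leq\tfrac12|c-c'|_1,\label{h2}\\
&h(x;c)\geq\tfrac12|\deg c|,\label{h3}\\
&h(\gamma x;c)=h(x;c+\log|\gamma|)\quad\text{for every radical $\gamma$ over $K$}.\label{h4}
\end{align}
Indeed, (\ref{h1}) and (\ref{h4}) are immediate. For (\ref{h2}) note that each logarithm in the sum has slope between $0$ and $1$ as a function of $c(v)$. For (\ref{h3}) bound the norm from below by either coordinate and use the product formula.

Let $e\geq2$. For a prime $\ell$ dividing $e$ exactly $a\geq1$ times put
$$s_\ell(e)=\Big(a+\frac1{\ell-1}\Big)\log\ell,$$
and put $s_\ell(e)=0$ if $\ell\nmid e$. Let
$$s(e)=\sum_\ell s_\ell(e)=\log e+\sum_{\ell\mid e}\frac{\log\ell}{\ell-1}.$$

If $P_0,P_1$ are non-zero polynomials in $z$, we always write $d_0,d_1$ for their degrees, $a_0,a_1$ for their leading coefficients, $D=d_0+d_1$, and $R$ for their resultant. Thus $R$ is, up to sign, the determinant of the coefficients of the $D$ polynomials
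\begin{equation}\label{syl}
z^iP_0\quad(0\leq i<d_1),\qquad z^iP_1\quad(0\leq i<d_0),
\end{equation}
with $R=1$ if $D=0$.

\begin{lemma}\label{local}
Let $\Omega$ be $\C$ or $\Qbar_\ell$, with the corresponding norm $\|\cdot\|$ on pairs. Let $w\in\Omega^*$, let $t>0$, and let $P_0,P_1\in\Omega[z]$ be non-zero with $D<e$. The inequality
\begin{equation}\label{res}
\prod_{\zeta^e=1}\big\|\big(|P_0(\zeta w)|,\,t|P_1(\zeta w)|\big)\big\|\ \geq\ |R|\,t^{d_0}r^{d_0d_1}\,\big\|\big(|a_0|r^{d_0},\,t|a_1|r^{d_1}\big)\big\|^{e-D}
\end{equation}
holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\Omega=\C$ and $r=|w|$;
\item $\Omega=\Qbar_\ell$ and $r=|w|\exp(-s_\ell(e)/e)$;
\item $\Omega=\Qbar_\ell$, $|w|<1$, every non-zero coefficient of $P_0$ and $P_1$ has absolute value in $|w|^{e\Z}$, and $r=t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomials $P_0(wz)$ and $tP_1(wz)$ have resultant $t^{d_0}w^{d_0d_1}R$, so we may assume $w=t=1$. Give $A=\C[z]/(z^e-1)$ the inner product for which $1,z,\ldots,z^{e-1}$ are orthonormal, and define
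$$M:A^2\to A,\qquad M(f,g)=fP_0+gP_1.$$
The multiplication operators on $A$ have a common orthonormal eigenbasis. Hence $\det(MM^*)$ is the square of the left-hand side of (\ref{res}).

Let $b=\|(|a_0|,|a_1|)\|$, and let $U\subseteq A^2$ be spanned by the $e$ orthonormal vectors
$$(z^i,0)\ \ (i<d_1),\qquad(0,z^i)\ \ (i<d_0),\qquad b^{-1}(\bar a_0z^{d_1+i},\bar a_1z^{d_0+i})\ \ (i<e-D),$$
where $i\geq0$. The images of the first $D$ vectors are the polynomials (\ref{syl}). The other images have degrees $D,\ldots,e-1$ and leading coefficient $b$. So $|\det(M|_U)|=|R|b^{e-D}$. If $\Pi$ is the orthogonal projection onto $U$, then $0\leq M\Pi M^*\leq MM^*$ as Hermitian operators. Therefore $|\det(M|_U)|^2\leq\det(MM^*)$, as required.

(b) Let $Z=\{\zeta w:\zeta^e=1\}$. We first claim that every $B\subseteq Z$ with $d$ elements satisfies
\begin{equation}\label{cut}
\prod_{x\in B,\ y\in Z\setminus B}|x-y|\geq r^{d(e-d)}.
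\end{equation}
If $\ell\nmid e$, all factors are equal to $|w|$. Suppose that $\ell$ divides $e$ exactly $a\geq1$ times. The $\ell$-adic order of $(x-y)/w$ is $1/\varphi(\ell^i)=\sum_{j\geq i}\ell^{-j}$ if $x/y$ has order $\ell^i$, and it is zero if the order of $x/y$ is not a power of $\ell$. So the sum of these $\ell$-adic orders is $\sum_{j\geq1}\ell^{-j}m_j$, where $m_j$ counts the pairs in (\ref{cut}) with $x^q=y^q$ for $q=\ell^{\min\{j,a\}}$. This relation divides $Z$ into $e/q$ classes of size $q$. If they contain $b_1,b_2,\ldots$ elements of $B$, then by Cauchy-Schwarz
$$m_j=\sum_ib_i(q-b_i)\leq qd-\frac{qd^2}{e}=q\,\frac{d(e-d)}e.$$
Since $\sum_{j\geq1}\ell^{\min\{j,a\}-j}=a+1/(\ell-1)$, this proves (\ref{cut}).

We now use a classical interpolation formula for the resultant. The $e$ polynomials $z^iP_0$ $(0\leq i<d_1)$ and $z^iP_1$ $(0\leq i<e-d_1)$ have degree less than $e$, and the determinant of their coefficients is $\pm Ra_1^{e-D}$. Expand the determinant of their values on $Z$ by Laplace's rule and divide by the Vandermonde determinant of $Z$. This gives
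$$Ra_1^{e-D}=\sum_{B\subseteq Z,\ \#B=d_1}\pm\,\frac{\prod_{x\in B}P_0(x)\prod_{y\in Z\setminus B}P_1(y)}{\prod_{x\in B,\ y\in Z\setminus B}(x-y)}.$$
By (\ref{cut}) and the ultrametric inequality, the left-hand side of (\ref{res}) is at least
$$|R||a_1|^{e-D}t^{e-d_1}r^{d_1(e-d_1)}=|R|\,t^{d_0}r^{d_0d_1}\big(t|a_1|r^{d_1}\big)^{e-D}.$$
The same formula with $P_0$ and $P_1$ interchanged shows that it is also at least
$$|R||a_0|^{e-D}t^{d_0}r^{d_0(e-d_0)}=|R|\,t^{d_0}r^{d_0d_1}\big(|a_0|r^{d_0}\big)^{e-D}.$$

(c) Both sides of (\ref{res}) are homogeneous of degree $e$ in the pair $(P_0,P_1)$. We may therefore assume that the largest absolute value of a coefficient is $1$. Let $i$ be the least exponent such that the coefficient of $z^i$ in $P_0$ or in $P_1$ is a unit. Then $i\leq D<e$, and all coefficients of lower powers have absolute value at most $|w|^e<|w|^i$. So each factor on the left of (\ref{res}) equals $|w|^i$. In the coefficient matrix of (\ref{syl}), the entries of the $i$ columns belonging to $1,\ldots,z^{i-1}$ have absolute value at most $|w|^e$. Hence $|R|\leq|w|^{ei}$. As $|a_0|,|a_1|\leq1$, the inequality follows.
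\end{proof}

For the rest of this section we fix a field $K\subseteq F\subseteq\Qbar$, a prime $\p$ of $K$ which is unramified in $F$, and a radical $w$ over $K$ such that
$$\ord_\p w=1/e,\qquad e\geq2,\qquad w^e\in F.$$
We put $\lambda=\lambda_\p$ and $\mu=\lambda-s(e)$, and we assume $\mu>0$. Then $e$ is smaller than the residue characteristic of $\p$. The polynomial $z^e-w^e$ is Eisenstein at every place of $F$ above $\p$. In particular $[F(w):F]=e$, and at every place above $\p$ the value group of $F(w)$ is generated by $|w|_\p$.

Define a weight $\rho$ by $\rho(\p)=-\log|w|_\p$, by $\rho(v)=-s_\ell(e)/e$ if $v$ lies above a prime $\ell\mid e$, and by $\rho(v)=0$ otherwise. Then
\begin{equation}\label{rho}
\deg\rho=\mu/e,\qquad|\rho|_1\leq2\lambda/e.
\end{equation}

Every $x\in F(w)^*$ has a \emph{reduced representation}, by which we mean an expression
$$x=P_1(w)/P_0(w)\quad\text{with $P_0,P_1\in F[z]$ coprime, $d_0,d_1\leq e/2$ and $D<e$.}$$
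To find one, require $\deg P_0\leq\lfloor e/2\rfloor$ and $\deg P_1\leq e-1-\lfloor e/2\rfloor$. The equation $P_1(w)=xP_0(w)$ is then a system of $e$ linear equations over $F$ in $e+1$ unknowns. In a non-trivial solution neither polynomial vanishes at $w$, and we divide both by their greatest common divisor.

\begin{prop}\label{lead}
Let $x=P_1(w)/P_0(w)$ be a reduced representation, and put $j=d_1-d_0$. Let $c$ be a weight with $c(\p)=0$ and $16\,h(x;c)\leq\mu$. Then
$$h\Big(\frac{a_1}{a_0}w^j;\,c+j\rho\Big)\leq h(x;c)-\frac{D\mu}{8e}.$$
\end{prop}

\begin{proof}
Write $H=h(x;c)$, let $H'$ be the left-hand side of the claim, and put $\delta_i=d_i/e$ and $\delta=\delta_0+\delta_1<1$. Choose a number field containing $K$, $w$, the $e$-th roots of unity and the coefficients of $P_0$ and $P_1$. At each of its places $v$, inequality (\ref{res}) holds with
$$t_v=\exp(c(v)),\qquad r_v=|w|_v\exp(\rho(v)).$$
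Here we use case (c) of Lemma \ref{local} above $\p$, and cases (a) and (b) elsewhere. Note that $\sum_vn_v\log t_v=\deg c$ and $\sum_vn_v\log r_v=\mu/e$.

We take logarithms, multiply by $n_v/e$ and sum over $v$. The numbers $P_0(\zeta w)$ are non-zero, and the quotients $P_1(\zeta w)/P_0(\zeta w)$ are conjugate to $x$ over $F$. So, by the product formula, the left-hand side gives $H+\frac12\deg c$. On the right, $R\neq0$ contributes nothing, and the next two factors contribute $\delta_0\deg c+\delta_0\delta_1\mu$. Taking $|a_0|_vr_v^{d_0}$ out of the last factor, we see that this factor contributes
$$(1-\delta)\Big(\delta_0\mu+H'+\tfrac12\deg(c+j\rho)\Big)=(1-\delta)\Big(H'+\tfrac12\deg c+\tfrac12\delta\mu\Big).$$
Collecting terms we obtain
$$H\geq(1-\delta)H'+\frac{\delta_0-\delta_1}2\deg c+\frac{\delta_0(1-\delta_0)+\delta_1(1-\delta_1)}2\,\mu.$$
The middle term is at least $-\delta H$ by (\ref{h3}). The last term is at least $\delta\mu/4$, because $\delta_0,\delta_1\leq1/2$. Hence
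$$(1-\delta)(H-H')\geq\delta\Big(\frac\mu4-2H\Big)\geq\frac{\delta\mu}8.$$
Since $0<1-\delta\leq1$, we conclude that $H-H'\geq\delta\mu/8$.
\end{proof}

Next we remove the restriction on $c(\p)$.

\begin{prop}\label{step}
Let $x\in F(w)^*$ and let $c$ be any weight with $16\,h(x;c)\leq\mu$. Then there are $x'\in F^*w^\Z$ and a weight $c'$ such that
$$h(x';c')+\frac{\mu}{24\lambda}|c'-c|_1\leq h(x;c).$$
\end{prop}

\begin{proof}
If $x\in F^*w^\Z$ we take $x'=x$ and $c'=c$. Suppose that $x\notin F^*w^\Z$.

At all places above $\p$ we have $\log|x|_v\in\Z\log|w|_\p$. As a function of the single value $c(\p)$, the height $h(x;c)$ is therefore affine between consecutive points of $\Z\log|w|_\p$. Moving $c(\p)$ to a suitable endpoint of such an interval, we find a weight $c_1$ and an integer $m$ with
$$c_1(\p)=m\log|w|_\p,\qquad|c_1-c|_1\leq\lambda/e,\qquad h(x;c_1)\leq h(x;c).$$
The weight $c_2=c_1-m\log|w|$ vanishes at $\p$, and $h(w^mx;c_2)=h(x;c_1)$ by (\ref{h4}).

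Take a reduced representation of $w^mx$. It has $D\geq1$, since $w^mx\notin F$. Put $j=d_1-d_0$, $x'=(a_1/a_0)w^{j-m}$ and $c'=c_1+j\rho$. By (\ref{h4}) and Proposition \ref{lead},
$$h(x';c')=h\Big(\frac{a_1}{a_0}w^j;\,c_2+j\rho\Big)\leq h(x;c)-\frac{D\mu}{8e}.$$
By (\ref{rho}) we have $|c'-c|_1\leq(1+2D)\lambda/e\leq3D\lambda/e$, and the claim follows.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{RS}}\label{proofmain}
We begin with the equivalence of (ii) and (iii), which does not depend on (\ref{H}). We shall use the formula $2h(x)=\sum_vn_v\big|\log|x|_v\big|$ several times.

\begin{lemma}\label{omega}
A group of radicals $\Gamma$ over $K$ has property (N) if and only if it satisfies condition (iii) of Theorem \ref{main}. In this case $\Gamma_n/K^*$ is finite for every $n\geq0$.
\end{lemma}

\begin{proof}
We have $\omega(\gamma)\leq2h(\gamma)$, and each class $\gamma K^*$ lies in a number field. So (iii) implies property (N).

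For the converse, fix a finite set $S$ of places of $K$, containing the archimedean ones, whose ring of $S$-integers is principal. Multiplying a given $\gamma$ by an element of $K^*$, we can arrange that $|\ord_\p\gamma|\leq1/2$ for all $\p\notin S$. Then $\sum_{v\notin S}n_v\big|\log|\gamma|_v\big|\leq\omega(\gamma)$. By the product formula, the vector $(n_v\log|\gamma|_v)_{v\in S}$ has $\ell^1$-distance at most $\omega(\gamma)$ from the hyperplane of vectors with sum zero. The $S$-units give a full lattice in this hyperplane. After multiplying by a suitable $S$-unit we thus have $h(\gamma)\leq\omega(\gamma)+C$, with $C$ depending only on $K$. So property (N) implies (iii).

The last claim holds because $\omega$ is bounded on $\Gamma_n$.
\end{proof}

We also need the following result (see Theorem 2.1 in \cite{DZ}).

\begin{theorem}[Dvornicich-Zannier, 2008]\label{DZ}
A finite extension of a field with property (N) has property (N).
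\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Lemma \ref{omega}. Assume (iii), and let $F$ be as in the last statement of the theorem. We prove that $F(\Gamma)$ has property (N). The case $F=K$ then gives (i).

Put $F_n=F(\Gamma_n)$ and $\lambda_n=\lambda_{\p_n}$. By Lemma \ref{omega} the fields $F_n$ are finite over $F$, and their union is $F(\Gamma)$.

We first check that Section \ref{pure} applies to $F_n/F_{n-1}$ when $n$ is large and $e_n>1$. The map $\ord_{\p_n}$ embeds $\Gamma_n/\Gamma_{n-1}$ into $\Q/\Z$. So this group is generated by an element $w_n$ with $\ord_{\p_n}w_n=1/e_n$, and we have $F_n=F_{n-1}(w_n)$ and $w_n^{e_n}\in F_{n-1}$.

The order of $\Gamma_{n-1}/K^*$ is $m=[\Gamma_0:K^*]\,e_1\cdots e_{n-1}$. By (\ref{H}), for large $n$ each of these factors is less than $\exp(\lambda_n)$, and hence less than the residue characteristic of $\p_n$. Thus $\p_n\nmid m$. Every element of $\Gamma_{n-1}$ is an $m$-th root of some $a\in K^*$ with $m\mid\ord_{\p_n}a$, so $\p_n$ is unramified in $K(\Gamma_{n-1})$. Since $\p_n$ occurs in $\Gamma$, for large $n$ it is also unramified in $F$, and therefore in $F_{n-1}$.

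Let $\mu_n=\lambda_n-s(e_n)$. For every $\varepsilon>0$ we have $s(e)\leq(1+\varepsilon)\log e+O_\varepsilon(1)$. So by (\ref{H}) there is a constant $0<\eta\leq1/24$ such that $\mu_n\geq24\eta\lambda_n$ for all large $n$ with $e_n>1$.

Now fix $T>0$ and put $B=2T+2\log2$. Choose $n_0$ such that, for all $n>n_0$ with $e_n>1$, the prime $\p_n$ is unramified in $F_{n-1}$ and
$$\mu_n\geq24\eta\lambda_n\geq16B.$$
Suppose that $\alpha\in F_n\setminus F_{n-1}$ has $h(\alpha)\leq T$, where $n>n_0$. We claim that for every $i$ with $n_0\leq i\leq n-1$ there are $x$, $\gamma$ and a weight $c$ such that
\begin{equation}\label{ind}
x\in F_i^*,\qquad\gamma\in\Gamma_n\setminus\Gamma_{n-1},\qquad h(x\gamma;c)+\eta|c|_1\leq B.
\end{equation}

We start with $i=n-1$. Take a reduced representation $\alpha=P_1(w_n)/P_0(w_n)$ over $F_{n-1}$. If $d_0\neq d_1$, put $\alpha'=\alpha$. If $d_0=d_1$, put $a=a_1/a_0$ and $\alpha'=\alpha-a$, which is non-zero. In this second case Proposition \ref{lead} with $c=0$, together with (\ref{h1}), gives $h(a)\leq T+\frac12\log2$. Hence
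$$h(\alpha';0)\leq h(\alpha)+h(a)+\tfrac32\log2\leq B.$$
Moreover $(P_1-aP_0)(w_n)/P_0(w_n)$ is a reduced representation of $\alpha'$, and its numerator has smaller degree than its denominator.

In both cases, then, $h(\alpha';0)\leq B$, and $\alpha'$ has a reduced representation in which $j=d_1-d_0$ satisfies $0<|j|<e_n$. Let $x$ be the quotient of the leading coefficients of this representation, let $\gamma=w_n^j$, and let $c=j\rho$. By (\ref{rho}) we have $\eta|c|_1\leq2\eta D\lambda_n/e_n\leq D\mu_n/(8e_n)$. So Proposition \ref{lead} gives (\ref{ind}).

Suppose next that (\ref{ind}) holds for some $i>n_0$. If $e_i=1$, it also holds for $i-1$. Otherwise we apply Proposition \ref{step} to the extension $F_i/F_{i-1}$, the element $x$ and the weight $c+\log|\gamma|$. This is allowed, because $h(x;c+\log|\gamma|)=h(x\gamma;c)\leq B$. Using (\ref{h4}) again, we obtain $y\in F_{i-1}^*$, an integer $k$ and a weight $c'$ with
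$$h(yw_i^k\gamma;c')+\eta|c'-c|_1\leq h(x\gamma;c).$$
As $w_i\in\Gamma_{n-1}$, the radical $w_i^k\gamma$ still lies in $\Gamma_n\setminus\Gamma_{n-1}$. By the triangle inequality, $y$, $w_i^k\gamma$ and $c'$ satisfy (\ref{ind}) for $i-1$. This proves the claim.

Take $i=n_0$ in (\ref{ind}). By (\ref{h1}), (\ref{h2}) and (\ref{h3}),
$$h(x\gamma)\leq h(x\gamma;c)+\tfrac12|c|_1\leq\frac{B}{2\eta}.$$
Let $S$ be the set of primes which occur in $\Gamma$ and ramify in $F_{n_0}$. It is finite and independent of $\alpha$. If $\p\notin S$ occurs in $\gamma$, then every extension of $\ord_\p$ takes an integer value at $x$. So the places above $\p$ contribute at least $\lambda_\p\,\mathrm{dist}(\ord_\p\gamma,\Z)$ to $2h(x\gamma)$. It follows that
$$\omega(\gamma)\leq\frac B\eta+\sum_{\p\in S}\lambda_\p.$$
By (iii), the class of $\gamma$ belongs to a finite set which does not depend on $\alpha$. Since $\gamma\notin\Gamma_{n-1}$, this bounds $n$.

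Consequently all elements of $F(\Gamma)$ of height at most $T$ lie in a single field $F_{n_1}$. By Theorem \ref{DZ} there are only finitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RS}]
Let $\Gamma$ be generated by $\Q^*$ and the given numbers. The index at $q_{\ell,i}$ is at most $\ell<q_{\ell,i}^{1/2}$ and all other indices are $1$, so (\ref{H}) holds. Each class in $\Gamma/\Q^*$ has the form
$$\prod_\ell\prod_{i=1}^\ell q_{\ell,i}^{\,f_\ell(i)/\ell},$$
with polynomials $f_\ell\in\mathbb{F}_\ell[z]$ of degree at most $\ell/2$, almost all zero. If $f_\ell\neq0$, then $f_\ell(i)\neq0$ for at least $\ell/2$ values of $i$. Each of these contributes at least $(2\log\ell)/\ell$ to $\omega$, and so $\omega\geq\log\ell$. Thus (iii) holds and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{dense} and answer to Question 2}
In this section $K=\Q$. We regard $\mathbb{R}^{n-1}$ as a subspace of $\mathbb{R}^n$ and use the norm $\|x\|=\sum_i|x_i|\log p_i$. For rational $x$ we have
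\begin{equation}\label{norm}
\tfrac12\|x\|\leq h\Big(\prod_ip_i^{x_i}\Big)\leq\|x\|.
\end{equation}
By Chebyshev's estimates there is a constant $C$ with $C^{-1}p_i\leq i\log p_i\leq Cp_i$ for all $i$.

We first prove part (a). Suppose that $\Gamma$ has property (N), and let $\nu(T)$ be the number of its elements of height at most $T$. The vectors $(\ord_{p_i}\gamma)_{i\leq n}$ with $\gamma\in\Gamma_n$ form a lattice $\Lambda_n$, which contains $\Z^n$ with index $e_1\cdots e_n$. For each $x\in\Lambda_n$ the group $\Gamma$ contains a root of unity times $\prod p_i^{x_i}$. So by (\ref{norm}) at most $\nu(T)$ vectors of $\Lambda_n$ have norm at most $T$.

Taking differences, we see that a ball of radius $T/2$ contains at most $\nu(T)$ points of $\Lambda_n$. Averaging over the centre of the ball, as in Blichfeldt's principle, gives
$$\nu(T)\geq e_1\cdots e_n\,\frac{T^n}{n!\prod_{i\leq n}\log p_i}\geq\Big(\frac TC\Big)^n\prod_{i\leq n}\frac{e_i}{p_i}.$$
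Hence the upper limit of $(\prod_{i\leq n}e_i/p_i)^{1/n}$ is at most $C/T$. Since $T$ is arbitrary, (a) follows.

For part (b) we use an averaging argument of Minkowski-Hlawka type. Starting from $\Lambda_0=0$ we define
$$\Lambda_n=\Lambda_{n-1}+\Z\,(y,1/e_n)\subseteq\Q^n,\qquad y\in e_n^{-1}\Lambda_{n-1}/\Lambda_{n-1}.$$
We choose $y$ so that the least norm $m_n$ of a vector in $\Lambda_n\setminus\Lambda_{n-1}$ is as large as possible. Then $\Z^n\subseteq\Lambda_n$ and $\Lambda_n\cap\Q^{n-1}=\Lambda_{n-1}$. Therefore
$$\Gamma=\Big\{\pm\prod_ip_i^{x_i}:\ x\in\bigcup_n\Lambda_n\Big\}$$
is a group of real radicals with indices $e_n$. By (\ref{norm}) it has property (N) provided $m_n\to\infty$.

To prove this we need to count lattice points. Let $n\geq2$. Once the later coordinates of a vector of $\Lambda_{n-1}$ are fixed, its $i$-th coordinate lies in a single coset of $e_i^{-1}\Z$. Summing over one coordinate at a time and comparing each sum with an integral, we get
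$$\sum_{x\in\Lambda_{n-1}}\exp(-\sigma\|x\|)\leq\prod_{i<n}\Big(1+\frac{2e_i}{\sigma\log p_i}\Big)\qquad(\sigma>0).$$
Put $\varepsilon_n=(n-1)^{-1}\max_{i\leq n}(e_i/\log p_i)$. This tends to zero, because $e_i/\log p_i=o(i)$. The choice $\sigma=(n-1)/X$ yields
\begin{equation}\label{count}
\#\{x\in\Lambda_{n-1}:\|x\|\leq X\}\leq(3+6\varepsilon_nX)^{n-1}\qquad(X>0).
\end{equation}

Fix $T>0$ and take $y$ uniformly at random. A vector of $\Lambda_n\setminus\Lambda_{n-1}$ of norm at most $T$ has the form $(x,j/e_n)$, where
$$0<|j|\leq Te_n/\log p_n,\qquad x\in jy+\Lambda_{n-1},\qquad\|x\|\leq T.$$
For a given $j$ put $q=e_n/\gcd(j,e_n)$, so that $q\geq(\log p_n)/T$. The class $jy$ is uniformly distributed in $q^{-1}\Lambda_{n-1}/\Lambda_{n-1}$, a group of order $q^{n-1}$. By (\ref{count}) with $X=qT$, the probability that this class contains a vector of norm at most $T$ is at most
$$\Big(\frac{3T}{\log p_n}+6\varepsilon_nT\Big)^{n-1}.$$
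For large $n$ this is less than $2^{-n}$, and there are at most $2T\varepsilon_nn$ values of $j$. So some choice of $y$ gives no such vector, which means that $m_n>T$. This completes the proof of Theorem \ref{dense}.

Corollary \ref{theta}, which answers Question 2 on the scale of powers of $p_n$, now follows. If $\theta<1$, part (b) provides a group with property (N) and indices $\lfloor p_n^\theta\rfloor$, and Theorem \ref{main} transfers the property to the field. If $\theta\geq1$, part (a) shows that no group with these indices has property (N).

\section{Some remarks on function fields}\label{ff}
In this section $K$ is a finite extension of $\mathbb{F}_p(t)$. Property (N) refers to the usual absolute height on an algebraic closure $\overline K$, and groups of radicals are defined as before.

\begin{theorem}\label{fun}
Let $\Gamma\subseteq\overline K^*$ be a group of radicals such that $\Gamma/K^*$ has no element of order $p$. Then $K(\Gamma)$ has property (N) if and only if $\Gamma$ has property (N).
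\end{theorem}

\begin{proof}
We indicate the changes in Sections \ref{pure} and \ref{proofmain}. Every place $\p$ of $K$ now counts as a prime, and we put $\lambda_\p=-n_\p\log|\pi|_\p$ for a uniformizer $\pi$. These numbers tend to infinity. Lemma \ref{omega} holds with the same proof, with $S$ non-empty.

All orders in $\Gamma/K^*$ are prime to the characteristic. Hence $\p_n$ is unramified in $K(\Gamma_{n-1})$ for every $n$, and distinct $e_n$-th roots of unity are at distance $1$ at every place. So (\ref{cut}), and with it case (b) of Lemma \ref{local}, holds with $r=|w|$. Case (c) is unchanged, and case (a) is not needed.

We may therefore replace $s_\ell(e)$ and $s(e)$ by $0$ throughout, and Propositions \ref{lead} and \ref{step} hold with $\mu=\lambda$. In the proof of Theorem \ref{main}, condition (\ref{H}) served only to make $\p_n$ unramified in $K(\Gamma_{n-1})$ and to bound $\mu_n/\lambda_n$ from below. That proof thus applies with $F=K$ and $\eta=1/24$. In its last line we use Northcott's theorem for the global field $K(\Gamma_{n_1})$.
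\end{proof}

The assumption on the orders cannot be dropped. Let $K=\mathbb{F}_p(t)$, choose distinct monic irreducible polynomials $f_i$ with $(\deg f_i)/p^i\to\infty$, and let $\Gamma$ be generated by $K^*$ and the radicals $f_i^{1/p^i}$. The function $\omega$ is bounded on only finite sets of classes, so $\Gamma$ has property (N). But $K(f_i^{1/p^i})=\mathbb{F}_p(t^{1/p^i})$, and hence $K(\Gamma)$ contains the elements $t^{1/p^i}$, whose heights tend to zero.

\end{document}
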